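\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ball}{\mathbb B}
\newcommand{\cb}{\mathcal B}
\newcommand{\cac}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bT}{\mathbf T}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title[The $\Phi^4_3$ model for the harmonic oscillator: a short proof]{On the parabolic $\Phi^4_3$ model for the harmonic oscillator:\\ a short proof of local existence}
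\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Deya, Fukuizumi and Thomann on the local wellposedness of the renormalized equation
$$\partial_tX+HX=-X^3+\infty\cdot X+\xi,\qquad H=-\Delta_{\R^3}+|x|^2,$$
driven by a space-time white noise $\xi$. The equation is regarded as a rough differential equation in time, with values in a single space $L^p(\R^3)$. Its flow is compared with a second-order expansion by induction on dyadic intervals. No paraproduct, commutator estimate or product of distributions is involved. The stochastic estimates are proved in full, and mostly reduce to averages against Gaussian densities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}

This article is concerned with the equation
\begin{equation}\label{eq}
\partial_tX+HX=-X^3+\xi,\qquad X(0)=X_0,\qquad t>0,\ x\in\R^3,
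\end{equation}
where $H=-\Delta+|x|^2$ and $\xi$ is a space-time white noise. It is a real parabolic version of the stochastic Gross--Pitaevskii equation for a trapped condensate. Its local theory was established by Deya, Fukuizumi and Thomann \cite{DFT}, through a paracontrolled calculus adapted to $H$ and a long analysis of the associated diagrams. Our purpose is to reach their theorem by elementary means.

Let $P_t=e^{-tH}$, and let $(\vp_k)$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\la_k\geq3$. Write $\xi=\partial_tW$ with $W=\sum_k\beta^{(k)}\vp_k$, for independent Brownian motions $\beta^{(k)}$. For $n\geq1$, set
$$\eps_n=2^{-n},\qquad \xi^{(n)}=P_{\eps_n}\xi,\qquad Z^{(n)}_t=\int_0^tP_{t-r+\eps_n}\,dW_r .$$
We omit the index $(n)$ when it is fixed, and define
\begin{gather*}
\fa=\E[Z^2],\qquad Z^{:2:}=Z^2-\fa,\qquad Z^{:3:}=Z^3-3\fa Z,\qquad Q_t=\int_0^tP_{t-r}Z_r^{:3:}\,dr,\\
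\fb_t=\E\Big[Z^{:2:}_t\int_0^tP_{t-r}Z^{:2:}_r\,dr\Big],\qquad \fc=3\fa-9\fb .
\end{gather*}
These are the counterterms of \cite{DFT}. The harmonic Besov spaces $\cb^\sigma=\cb^\sigma_{\infty,\infty}(\R^3)$ and their blocks $\delta_j$ are recalled in Section \ref{sec:besov}.

\begin{theorem}\label{main}
The deterministic functions $\fc^{(n)}$ have the following properties.

\smallskip\noindent
$(i)$ Locally uniformly on $(0,\infty)\times\R^3$, one has $2^{-n/2}\fc^{(n)}\to 3\cdot2^{-1/2}(4\pi)^{-3/2}$.

\smallskip\noindent
$(ii)$ For every nonzero test function $\phi\geq0$ on $(0,\infty)\times\R^3$, one has $\langle\fc^{(n)},\phi\rangle\to\infty$.

\smallskip\noindent
$(iii)$ Almost surely, the following holds for all $\eta>0$. The sequences $Z^{(n)}$ and $Q^{(n)}$ converge, locally uniformly in time, to limits $Z^{(\infty)}\in\cac(\R_+;\cb^{-\frac12-\eta})$ and $Q^{(\infty)}\in\cac(\R_+;\cb^{\frac12-\eta})$. Given $\sigma>0$ and $X_0\in\cb^\sigma$, there is a time $T=T(\omega)\in(0,\infty]$, independent of $\eta$, such that the solutions of
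\begin{equation}\label{eqn}
(\partial_t+H)X^{(n)}=-(X^{(n)})^3+\fc^{(n)}X^{(n)}+\xi^{(n)},\qquad X^{(n)}(0)=X_0,
\end{equation}
converge to a limit $X$ in $\cac([0,T'];\cb^{-\frac12-\eta})$ for every $T'<T$. Moreover,
\begin{equation}\label{rem}
X-Z^{(\infty)}+Q^{(\infty)}-P_\cdot X_0\ \in\ \cac\big([0,T);\cb^{1-\eta}\big).
\end{equation}
If $T<\infty$, the function in \eqref{rem} is unbounded on $[0,T)$ in $\cb^\gamma$, for every $0<\gamma<1$.
\end{theorem}

\begin{remark}
The statement of \cite[Theorem 1.1]{DFT} corresponds to $\sigma=\frac12+\eps$, and ends with the assertion
$$X-Z^{(\infty)}+Q^{(\infty)}\in\cac([0,T);\cb^\sigma).$$
By \eqref{rem}, for every $\eps<\frac12$ this process has exactly the continuity properties of $t\mapsto P_tX_0$ in $\cb^\sigma$. The latter map is bounded, and continuous for $t>0$. It is continuous at $t=0$ if and only if $2^{j\sigma}\|\delta_jX_0\|_{L^\infty}\to0$. Thus we recover the assertion, with a proviso at $t=0$ which cannot be removed. The proof in \cite{DFT} concerns small $\eps$. For $\eps\geq\frac12$, the convergence and \eqref{rem} still hold, but a regularity $\sigma\geq1$ is neither expected nor claimed.
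\end{remark}

\begin{remark}
The argument is local in time and does not use the sign of the nonlinearity. Global existence, rougher data and invariant measures are the subject of \cite{DFT2}, and we do not address them.
\end{remark}

\subsection{The idea of the proof}

Following Da Prato and Debussche \cite{DPD}, we set $v=X^{(n)}-Z^{(n)}$. Then $(\partial_t+H)v=F(v)$, with
\begin{equation}\label{F}
F_r(f)=\sum_{k=0}^3F_r^k\,f^k-9\fb_r(Z_r+f),\qquad (F^0,F^1,F^2,F^3)=-(Z^{:3:},\,3Z^{:2:},\,3Z,\,1).
\end{equation}
We make no attempt to give a meaning to $F(v)$ in the limit. Instead, we expand the flow of this equation over a time interval of length $h$, as a function of the initial value $f\in L^p$.

In the first Picard iterate, the coefficient $F^k$ has a heat kernel on each side. It thereby becomes a \emph{bounded} $k$-linear map on $L^p$, of norm about $h^{(k+1)/4}$. These exponents add up under iteration, so only three terms of the second iterate have an exponent $\leq1$. We keep these terms and discard all the others. The error is $O(h^{9/8})$, uniformly in $n$, and since $\frac98>1$, the truncated expansion determines the flow. The spatial regularity is deduced at the very end from the size of the time increments.

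\subsection{Relation with earlier work}

For the Laplacian, the local theory of the $\Phi^4_3$ equation has been obtained by regularity structures \cite{Hai}, paracontrolled calculus \cite{GIP,CC,MW} and renormalization group methods \cite{Kup}. The simplest approach we know of is the multiplicative transformation of Jagannath and Perkowski \cite{JP}. It shortens the fixed-point argument, but it takes the paraproduct estimates and the convergence of the diagrams as inputs. For the operator $H$, these are among the longest parts of \cite{DFT}, and we use neither.

The ideas we borrow are the following.

\smallskip\noindent
$\bullet$ The induction of Proposition \ref{prop:flow} is Davie's argument for rough differential equations \cite{Dav}, in the form for flows developed in \cite{Bai,BL}.

\smallskip\noindent
$\bullet$ The increments $u_t-P_{t-s}u_s$, and the use of iterated integrals as multilinear operators estimated through Feynman diagrams, come from Gubinelli and Tindel \cite{GT}. Their application is to one-dimensional equations with spatially correlated noise.

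\smallskip\noindent
$\bullet$ An induction over scales with holomorphic maps on balls also underlies Kupiainen's treatment of $\Phi^4_3$ \cite{Kup}.

\smallskip
Our contribution is the observation that this scheme closes for the renormalized $\Phi^4_3$ equation in the space $L^p$, together with the required operator bounds. Apart from textbook analysis, we only quote Mehler's formula and the basic properties of Wiener chaos.

\subsection{Outline of the paper}

Section \ref{sec:setting} collects the heat kernel bounds. In Section \ref{sec:lwp}, we state the convergence of the diagrams and deduce item $(iii)$ by a deterministic argument. The diagrams are estimated in Sections \ref{sec:prelim} and \ref{sec:diagrams}. Items $(i)$ and $(ii)$ are checked in Section \ref{sec:renorm}.

\section{Setting and deterministic tools}\label{sec:setting}

We fix an integer time horizon $N\geq1$ and an integer $p\geq360$, and we set
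$$\theta=\frac3p\leq\frac1{120},\qquad \ka=5\theta\leq\frac1{24}.$$
The symbol $\|\cdot\|$ denotes the norm of the complex space $L^p=L^p(\R^3)$, or the norm of a multilinear map on it. The open ball of radius $R$ in $L^p$ is $\ball(R)$. A \emph{dyadic interval} is an interval $[i2^{-m},(i+1)2^{-m}]\subset[0,N]$ with integers $i,m\geq0$. Implicit constants may depend on $N$ and $p$, but not on $n$ or on the interval.

\subsection{Bounds on the heat kernel}

For $\operatorname{Re}\tau>0$, the kernel of $e^{-\tau H}$ is given by Mehler's formula (see \cite{Tha}):
\begin{equation}\label{mehler}
K_\tau(x,y)=(2\pi\sinh2\tau)^{-\frac32}e^{-\mathcal E},\qquad \mathcal E=\frac{|x-y|^2}{4\tanh\tau}+\frac{\tanh\tau}4|x+y|^2 .
\end{equation}
Let $g_\tau(x)=(8\pi\tau)^{-3/2}e^{-|x|^2/(8\tau)}$. These probability densities satisfy $g_\tau*g_{\tau'}=g_{\tau+\tau'}$.

\begin{lemma}\label{lem:kernel}
$(i)$ There is $c>0$ such that, for $0<\tau\leq N+1$,
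$$K_\tau(x,y)+\tau^{\frac12}|\nabla_xK_\tau(x,y)|+\tau|\partial_\tau K_\tau(x,y)|\lesssim e^{-c\tau|x|^2}g_\tau(x-y).$$
$(ii)$ The operator $P_\tau$ is a contraction on every $L^q$. For $\psi\in\cac_0^\infty(\R)$, the operators $\psi(\tau H)$ are bounded on $L^\infty$, uniformly in $\tau>0$.
\end{lemma}

\begin{proof}
$(i)$ One has $\tau|\partial_\tau\mathcal E|+\tau|\nabla_x\mathcal E|^2\lesssim\mathcal E$, so the left-hand side is $O(\tau^{-3/2}e^{-3\mathcal E/4})$. It remains to use the two inequalities $\mathcal E\geq|x-y|^2/(4\tau)$ and $\mathcal E\geq\frac12|x|^2\tanh\tau$.

$(ii)$ Let $z=\tau(1+i\zeta)$ with $\zeta\in\R$. The real parts of $\coth z$ and $\tanh z$ are positive, and their sum is $\sinh(4\tau)/|\sinh2z|^2$. Besides, $|\sinh2z|\leq\langle\zeta\rangle\sinh2\tau$. A Gaussian integration therefore gives
$$\int|K_z(x,y)|\,dy\leq\Big(\frac{2|\sinh2z|}{\sinh4\tau}\Big)^{\frac32}\leq\langle\zeta\rangle^{\frac32}.$$
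As the kernel is symmetric, the case $\zeta=0$ yields the first claim. For the second, Fourier inversion gives $\psi(\la)=\int\phi(\zeta)e^{-(1+i\zeta)\la}d\zeta$ with $\phi$ in the Schwartz class.
\end{proof}

By item $(i)$ and Young's inequality, we have for $0<\tau\leq N+1$ and $k=1,2,3$:
\begin{gather}
K_\tau(x,y)\lesssim\langle x\rangle^{-2\theta}\tau^{-\theta}g_\tau(x-y),\label{root}\\
\|P_\tau\|_{L^{p/k}\to L^p}\lesssim\tau^{-\theta},\qquad \|\nabla P_\tau\|\lesssim\tau^{-\frac12},\qquad\|HP_\tau\|\lesssim\tau^{-1},\label{smooth}\\
\|HP_\tau\|_{L^p\to L^\infty}+\|HP_\tau\|_{L^\infty\to L^p}\lesssim\tau^{-1-\frac\theta2}.\label{pinf}
\end{gather}

\subsection{Besov regularity from time increments}\label{sec:besov}

Let $\chi$ be smooth, supported in $[\frac34,\frac83]$, and such that $\sum_{j\geq0}\chi(2^{-j}\la)=1$ for $\la\geq\frac43$. The space $\cb^\sigma$ consists of the tempered distributions $f$ such that
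$$\|f\|_{\cb^\sigma}=\sup_{j\geq0}2^{j\sigma}\|\delta_jf\|_{L^\infty}<\infty,\qquad\text{where }\delta_j=\chi(2^{-j}\sqrt H).$$
There is no low-frequency block, because $H\geq3$.

With $h=4^{-j}$ and $\psi(\la)=\chi(\sqrt\la)e^\la/\la$, one has $\delta_j=\psi(hH)\,hHP_h$. Lemma \ref{lem:kernel}\,$(ii)$ and \eqref{pinf} thus give
\begin{equation}\label{block}
\|\delta_jP_{ih}\|_{L^p\to L^\infty}\lesssim2^{j\theta}(1+i)^{-1-\frac\theta2}\quad(0\leq ih\leq N),\qquad \|\delta_jf\|\lesssim2^{j\theta}\sum_{|j'-j|\leq1}\|\delta_{j'}f\|_{L^\infty}.
\end{equation}
In particular, $\cb^\sigma\subset L^p\subset\cb^{-\theta}$ for $\sigma>\theta$. Lemma \ref{lem:kernel}\,$(ii)$ also shows that $H^{1/2}$ maps $\cb^\sigma$ boundedly into $\cb^{\sigma-1}$, for every $\sigma\in\R$.

For a path $u$ and an interval $I=[s,t]$, we write $u_I=u_{s,t}=u_t-P_{t-s}u_s$.

\begin{lemma}\label{lem:incr}
Let $\alpha>0$, let $T'\leq N$ be a dyadic number, and let $u\in\cac([0,T'];L^p)$. Assume that $\|u_I\|\leq L|I|^\alpha$ for all dyadic intervals $I\subset[0,T']$ with $|I|\leq h_0$. Then, with constants depending also on $\alpha$ and $h_0$,
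$$\|u_{s,t}\|\lesssim L|t-s|^\alpha\qquad(0\leq s<t\leq T').$$
If moreover $u_0=0$, then $\sup_t\|u_t\|_{\cb^{2\alpha-\theta}}\lesssim L$, and $u$ is continuous in $\cb^\gamma$ for all $\gamma<2\alpha-\theta$.
\end{lemma}

\begin{proof}
Since $P$ is contractive, $\|u_{s,t}\|\leq\|u_{s,r}\|+\|u_{r,t}\|$ for $s<r<t$. If $s$ and $t$ are dyadic numbers, then $[s,t]$ splits into dyadic intervals of length $\leq h_0$, with a bounded number of each length. This gives the first bound, which extends to all $s,t$ by continuity.

Now let $h=4^{-j}$ and $t_i=(t-ih)_+$. If $u_0=0$, then $u_t=\sum_{ih<t}P_{ih}u_{t_{i+1},t_i}$, and \eqref{block} yields $\|\delta_ju_t\|_{L^\infty}\lesssim L2^{j\theta}h^\alpha$. The continuity follows by interpolation between $\cb^{2\alpha-\theta}$ and $\cb^{-\theta}$.
\end{proof}

\section{Expansion of the flow and local wellposedness}\label{section:lwp}\label{sec:lwp}

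\subsection{The diagrams}

For fixed $n$, the eigenfunction expansions of $Z$ and $H^{-1/2}Z$ converge almost surely in $\cac([0,N];L^2\cap L^\infty)$. The functions $\fa$ and $\fb$ are bounded (see Section \ref{sec:renorm}). By \eqref{smooth}, for $f,f'\in\ball(R)$ and $\tau\leq N$,
\begin{equation}\label{fixedn}
\|P_\tau F_r(f)\|\leq C_{n,R}\,\tau^{-\theta},\qquad\|P_\tau(F_r(f)-F_r(f'))\|\leq C_{n,R}\,\tau^{-\theta}\|f-f'\|.
\end{equation}
Hence, for any initial time $s$ and any $f\in L^p$, the equation
\begin{equation}\label{mild}
v_t=P_{t-s}f+\int_s^tP_{t-r}F_r(v_r)\,dr
\end{equation}
has a unique maximal continuous solution in $L^p$. When it exists on $I=[s,t]$, we set $\Phi_If=v_t$. The solution of \eqref{eqn} is $X^{(n)}=Z^{(n)}+v^{(n)}$, where $v^{(n)}$ starts from $X_0$ at time $0$.

For $I=[s,t]$ and $0\leq k\leq3$, we define
\begin{align*}
A^k_I(f_1,\dots,f_k)&=\int_s^tP_{t-r}\Big(F^k_r\prod_{i=1}^kP_{r-s}f_i\Big)dr,\\
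B^0_I&=\int_s^tP_{t-r}\big(F^1_r\,A^0_{[s,r]}-9\fb_rZ_r\big)dr,\\
B^1_If&=\int_s^tP_{t-r}\Big(F^1_r\,A^1_{[s,r]}f+\big(2F^2_r\,A^0_{[s,r]}-9\fb_r\big)P_{r-s}f\Big)dr,
\end{align*}
as well as $Y_I=(H^{-1/2}Z)_I$. Thus $Y_I$, $A^0_I$ and $B^0_I$ are elements of $L^p$, while the other diagrams are symmetric multilinear maps. We abbreviate $A^k_I(f,\dots,f)$ to $A^k_I(f)$. Each diagram $\bT$ is given an order $\alpha$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
\bT&Y&A^0&A^1&A^2&A^3&B^0&B^1\\\hline
\alpha&\frac14&\frac14&\frac12&\frac34&1&\frac34&1\\\hline
\end{array}$$
The map $A^3_I$ does not depend on $n$, and $\|A^3_I\|\lesssim|I|^{1-\theta}$ by \eqref{smooth}. The other six diagrams are covered by the next result, whose proof occupies Sections \ref{sec:prelim} and \ref{sec:diagrams}.

\begin{proposition}\label{prop:diag}
Let $\bT\neq A^3$ be one of these diagrams, of order $\alpha$, and set $\bT^{(0)}=0$. Almost surely,
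$$\sum_{n\geq0}\ \sup_{I\text{ dyadic}}|I|^{\ka-\alpha}\,\big\|\bT^{(n+1)}_I-\bT^{(n)}_I\big\|<\infty .$$
\end{proposition}

For the rest of this section, we fix $\omega$ such that this holds for all $N$ and $p$, and we let the constants depend on $\omega$. In particular, each $\bT^{(n)}_I$ converges, and
\begin{equation}\label{size}
\sup_n\|\bT_I^{(n)}\|\lesssim|I|^{\alpha-\ka}.
\end{equation}

\subsection{The approximate flow}

Consider the polynomial map
$$\Gamma_If=P_{|I|}f+\sum_{k=0}^3A^k_I(f)+B^0_I+B^1_If .$$

\begin{lemma}\label{lem:gamma}
For every $R$, there is $C_1\geq1$, independent of $n$, with the following property. For all $f,f'\in\ball(R)$ and every dyadic interval $I$ of length $h$,
\begin{gather}
\|\Gamma_If-P_hf\|\leq C_1h^{\frac14-\ka},\qquad\|\Gamma_If-P_hf-A^0_I\|\leq C_1h^{\frac12-\ka},\label{G1}\\
\|\Gamma_If-\Gamma_If'\|\leq(1+C_1h^{\frac12-\ka})\|f-f'\|.\label{G2}
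\end{gather}
If $J$ and $J'$ are the left and right halves of $I$, then
\begin{equation}\label{G3}
\|\Gamma_{J'}\Gamma_Jf-\Gamma_If\|\leq C_1|J|^{\frac98}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{G1} and \eqref{G2} are immediate from \eqref{size}. For \eqref{G3}, write $P=P_{|J|}$ and split the integrals at the midpoint of $I$. This gives
\begin{align*}
A^k_I(f)&=PA^k_J(f)+A^k_{J'}(Pf),\\
B^0_I&=PB^0_J+B^0_{J'}+A^1_{J'}A^0_J,\\
B^1_If&=PB^1_Jf+B^1_{J'}Pf+A^1_{J'}A^1_Jf+2A^2_{J'}(Pf,A^0_J).
\end{align*}
Setting $e=\Gamma_Jf-Pf$, we deduce that
\begin{align*}
\Gamma_{J'}\Gamma_Jf-\Gamma_If={}&A^1_{J'}\big(e-A^0_J-A^1_Jf\big)+2A^2_{J'}\big(Pf,e-A^0_J\big)+A^2_{J'}(e,e)\\
&+\big[A^3_{J'}(Pf+e)-A^3_{J'}(Pf)\big]+B^1_{J'}e .
\end{align*}
By \eqref{size},
$$\|e\|\lesssim|J|^{\frac14-\ka},\qquad\|e-A^0_J\|\lesssim|J|^{\frac12-\ka},\qquad\|e-A^0_J-A^1_Jf\|\lesssim|J|^{\frac34-\ka}.$$
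Each of the five terms is therefore $O(|J|^{\frac54-3\ka})$, and $\frac54-3\ka\geq\frac98$.
\end{proof}

\subsection{Convergence of the flows}

\begin{proposition}\label{prop:flow}
For every $R$, there are $h_0=h_0(R)>0$ and $C_2$, independent of $n$, such that the following holds for every dyadic interval $I$ with $|I|\leq h_0$.

\smallskip\noindent
$(i)$ For $f\in\ball(R)$, the solution of \eqref{mild} exists on $I$ and stays in $\ball(R+1)$. The map $\Phi_I$ is holomorphic on $\ball(R)$, and $\|\Phi_If-\Gamma_If\|\leq C_2|I|^{9/8}$.

\smallskip\noindent
$(ii)$ The map $\Phi_I$ is $1.1$-Lipschitz on $\ball(R)$.

\smallskip\noindent
$(iii)$ The maps $\Phi^{(n)}_I$ converge uniformly on $\ball(R)$ as $n\to\infty$.
\end{proposition}

\begin{proof}
$(i)$ Put $R_h=R+1-h^{1/8}$. Let $C_1$ be the constant of Lemma \ref{lem:gamma} for the radius $R+1$, and let $C_2=20C_1$. Since $\frac14-\ka>\frac18$, we can choose $h_0\leq\frac12$ such that, for $h\leq h_0$,
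\begin{equation}\label{h0}
C_1h^{\frac14-\ka}+C_2h^{\frac98}\leq R_h-R_{2h},\qquad C_1h^{\frac12-\ka}\leq0.1 .
\end{equation}
Fix $n$. Call $(\mathcal P_h)$ the assertion $(i)$ for all dyadic intervals of length $h$, with $\ball(R)$ replaced by the larger ball $\ball(R_h)$.

\smallskip
\emph{The assertion $(\mathcal P_h)$ holds for $h$ small enough, depending on $n$.} In this step only, the constants depend on $n$. By \eqref{fixedn}, the Picard iterates of \eqref{mild} stay within $O(h^{1-\theta})$ of $P_{r-s}f$. For small $h$, they thus remain in $\ball(R+1)$ and converge uniformly for $f\in\ball(R_h)$. They are polynomials in $f$, so $\Phi_I$ is holomorphic. Using \eqref{fixedn} once more,
$$\Phi_If=P_hf+\int_s^tP_{t-r}F_r(P_{r-s}f)\,dr+O(h^{2-2\theta}).$$
The integral is the sum of the $A^k_I(f)$ and of the terms of $B^0_I+B^1_If$ which contain $\fb$. The other terms of $B^0_I+B^1_If$ are double time integrals, of size $O(h^2)$. Hence $\|\Phi_If-\Gamma_If\|=O(h^{2-2\theta})$, which is less than $C_2h^{9/8}$ for small $h$.

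\smallskip
\emph{If $h\leq h_0$, then $(\mathcal P_h)$ implies $(\mathcal P_{2h})$.} Let $I$ have halves $J,J'$ of length $h$, and let $f\in\ball(R_{2h})$. By \eqref{G1}, \eqref{h0} and $(\mathcal P_h)$, both $\Gamma_Jf$ and $\Phi_Jf$ lie in $\ball(R_h)$. So the solution exists on $I$ and stays in $\ball(R+1)$, and $\Phi_I=\Phi_{J'}\Phi_J$ is holomorphic. Finally,
\begin{align*}
\|\Phi_If-\Gamma_If\|&\leq\|(\Phi_{J'}-\Gamma_{J'})\Phi_Jf\|+\|\Gamma_{J'}\Phi_Jf-\Gamma_{J'}\Gamma_Jf\|+\|\Gamma_{J'}\Gamma_Jf-\Gamma_If\|\\
&\leq(C_2+1.1\,C_2+C_1)h^{\frac98}=2.15\,C_2h^{\frac98}\leq C_2(2h)^{\frac98}.
\end{align*}
This proves $(i)$ by induction.

\smallskip\noindent
$(ii)$ Apply $(i)$ with the radius $R+1$. By Cauchy's inequality, the derivative of $\Phi_I-\Gamma_I$ is $O(|I|^{9/8})$ on $\ball(R)$. We conclude by \eqref{G2}, after decreasing $h_0$.

\smallskip\noindent
$(iii)$ Decrease $h_0$ again so that $(ii)$ holds on $\ball(R+1)$, and set
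$$\Delta(h)=\limsup_{n,n'\to\infty}\ \max_{|I|=h}\ \sup_{f\in\ball(R_h)}\|\Phi^{(n)}_If-\Phi_I^{(n')}f\|.$$
The maps $\Gamma^{(n)}_I$ converge uniformly on balls, so $(\mathcal P_h)$ gives $\Delta(h)\leq2C_2h^{9/8}$. On the other hand, we have seen that $\Phi_I=\Phi_{J'}\Phi_J$ and $\Phi_J(\ball(R_{2h}))\subset\ball(R_h)$. With $(ii)$, this gives $\Delta(2h)\leq\Delta(h)+1.1\Delta(h)$. Therefore
$$\Delta(h)\leq2.1^m\Delta(2^{-m}h)\leq2C_2\big(2.1\cdot2^{-9/8}\big)^m\longrightarrow0\qquad(m\to\infty).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}\,$(iii)$}

Note that $2\ka+\theta=11\theta$, and that this number tends to $0$ as $p\to\infty$.

\smallskip
\emph{Step 1: the explicit terms.} The increments of $H^{-1/2}Z$ and $Q$ are $Y_I$ and $-A^0_I$. Apply Lemma \ref{lem:incr} to the differences of consecutive terms of these two sequences. By Proposition \ref{prop:diag}, both sequences converge in $\cac([0,N];L^p)$ and in $\cac([0,N];\cb^\gamma)$, for $\gamma<\frac12-11\theta$. Since $N$ and $p$ are arbitrary, the claims on $Z^{(n)}$ and $Q^{(n)}$ follow.

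\smallskip
\emph{Step 2: convergence.} Take $p$ such that $\theta<\sigma$, so that $X_0\in L^p$. Let $T_p$ be the supremum of the times $T'$ such that, for large $n$, the solutions $v^{(n)}$ exist on $[0,T']$ and are bounded there in $L^p$, uniformly in $n$. By Proposition \ref{prop:flow}\,$(i)$, we have $T_p>0$.

Fix a dyadic number $T'<T_p$ and $N\geq T'$. At a dyadic time $t\leq T'$, the value $v^{(n)}_t$ is obtained from $X_0$ by applying finitely many maps $\Phi^{(n)}_I$ with $|I|\leq h_0$. It thus converges, by Proposition \ref{prop:flow}\,$(ii)$--$(iii)$. Set
$$U^{(n)}=v^{(n)}+Q^{(n)}-P_\cdot X_0 .$$
Then $U^{(n)}_0=0$ and $U^{(n)}_I=v^{(n)}_I-A^{0,(n)}_I$. Proposition \ref{prop:flow}\,$(i)$ and \eqref{G1} show that
$$\|v^{(n)}_I\|\lesssim|I|^{\frac14-\ka},\qquad\|U^{(n)}_I\|\lesssim|I|^{\frac12-\ka}$$
for all dyadic intervals $I\subset[0,T']$ with $|I|\leq h_0$. By Lemma \ref{lem:incr}, the first bound gives
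$$\|v_t^{(n)}-v_t^{(n')}\|\leq\|v_s^{(n)}-v_s^{(n')}\|+O(|t-s|^{\frac14-\ka})\qquad(s<t\leq T').$$
Hence $v^{(n)}$ converges in $\cac([0,T'];L^p)$, and so does $U^{(n)}$. Since $L^p\subset\cb^{-\frac12}$, Step 1 yields the convergence of $X^{(n)}$ in $\cac([0,T'];\cb^{-\frac12-\eta})$, for all $\eta>0$. By Lemma \ref{lem:incr} again, the second bound shows that $U^{(n)}$ is bounded in $\cb^{1-11\theta}$. By interpolation, it converges in $\cac([0,T'];\cb^\gamma)$ for all $\gamma<1-11\theta$.

\smallskip
\emph{Step 3: the time $T$.} Let $q$ be another admissible exponent, and let $T'<T_p$. The sequence $U^{(n)}$ is bounded in $\cac([0,T'];\cb^{1/2})$, and $\cb^{1/2}\subset L^q$. With Step 1, we see that $v^{(n)}$ is bounded in $\cac([0,T'];L^q)$. By uniqueness, it is also the solution in $L^q$. Thus $T_q\geq T_p$, and by symmetry $T=T_p$ does not depend on $p$. Letting $p\to\infty$ in Step 2, we obtain \eqref{rem}.

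Suppose finally that $T<\infty$, and that $v^{(\infty)}=\lim v^{(n)}$ satisfies $\sup_{t<T}\|v^{(\infty)}_t\|<R$. Take $N\geq T+2$ and a dyadic length $h\leq\min(h_0(R),h_0(R+1))$. Let $s$ be the multiple of $h$ such that $s<T\leq s+h$. For large $n$, we have $v^{(n)}_s\in\ball(R)$. Two applications of Proposition \ref{prop:flow}\,$(i)$ then bound $v^{(n)}$ up to the time $s+2h>T$, which is a contradiction. So $v^{(\infty)}$, and hence $\lim U^{(n)}$, is unbounded in $L^p$ for every admissible $p$. The last assertion of the theorem follows from the embedding $\cb^\gamma\subset L^p$, valid for large $p$. \qed

\section{Stochastic preliminaries}\label{sec:prelim}

\subsection{Covariance bounds}

Set $Z^{(0)}=0$ and $\eps_0=1$. For $n\geq0$, consider the family
$$\mathcal Z_n=\big\{Z^{(n)},\ Z^{(n+1)},\ \eps_n^{-\theta/2}(Z^{(n+1)}-Z^{(n)})\big\}.$$
Each $G\in\mathcal Z_n$ is of the form
\begin{equation}\label{mu}
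G_t=\int_0^t\mu(H)P_{t-r}\,dW_r,\qquad\text{with }|\mu(\la)|\leq\la^{\theta/2}\text{ for }\la\geq3 .
\end{equation}
We write $\rho(t,x;t',x')=|t-t'|^{1/2}+|x-x'|$ and $\nu=\frac14(1+2\theta)$.

\begin{lemma}\label{lem:cov}
For all $G,G'\in\mathcal Z_n$ and $t,t'\leq N$, one has $|\E[G_t(x)G'_{t'}(x')]|\lesssim\rho(t,x;t',x')^{-4\nu}$.
\end{lemma}

\begin{proof}
For $n,n'\geq1$, the semigroup property gives
\begin{equation}\label{cov}
\E\big[Z^{(n)}_t(x)Z^{(n')}_{t'}(x')\big]=\frac12\int_{|t-t'|+\eps_n+\eps_{n'}}^{t+t'+\eps_n+\eps_{n'}}K_\tau(x,x')\,d\tau .
\end{equation}
Since $K_\tau(x,x')\lesssim(\tau^{1/2}+|x-x'|)^{-3}$, this quantity is $O(\min(\rho^{-1},\rho^{-3}))$. It changes by $O(\eps_n\rho^{-3})$ when $n$ is replaced by $n+1$. We conclude with the inequality $\min(\rho^{-1},\eps\rho^{-3})\leq\eps^\theta\rho^{-1-2\theta}$, used for $\eps=1$ and $\eps=\eps_n$.
\end{proof}

\subsection{Wiener chaos}

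We use three standard facts; see \cite[Section 1.1.2]{Nua} and \cite[Theorem 2.7.2]{NP}. Here $\wick{G_1\cdots G_m}$ denotes the Wick product of centered Gaussian variables.

First, for jointly Gaussian centered variables $G,G'$,
\begin{equation}\label{product}
\wick{G^j}\ \wick{G'^k}=\sum_\ell\ell!\binom j\ell\binom k\ell\E[GG']^\ell\ \wick{G^{j-\ell}G'^{k-\ell}}.
\end{equation}
Second, the $m$-th multiple integral of a function $f$, symmetric or not, has second moment at most $m!\|f\|_{L^2}^2$. Combine this with Lemma \ref{lem:cov}. For $G_i\in\mathcal Z_n$ and a finite signed measure $\phi$ on $m$-tuples $\mathbf z$ of space-time points, we get
\begin{equation}\label{var}
\E\Big|\int\wick{G_1(\mathbf z_1)\cdots G_m(\mathbf z_m)}\,d\phi(\mathbf z)\Big|^2\lesssim\iint\prod_{i=1}^m\rho(\mathbf z_i;\mathbf z_i')^{-4\nu}\,d|\phi|(\mathbf z)\,d|\phi|(\mathbf z').
\end{equation}
Third, the norms of $L^p(\Omega)$ and $L^2(\Omega)$ are equivalent on the chaoses of order at most $5$.

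Now let $\bT(f_1,\dots,f_d)(x)=\int\mathcal K(x,y)\prod_if_i(y_i)\,dy$, with $d\in\{0,1,2\}$ and a kernel $\mathcal K$ taking values in these chaoses. H\"older's inequality gives $\|\bT\|\leq\|\mathcal K\|_{L^p_xL^{p'}_y}$. Since $p\geq p'$, Minkowski's inequality and the third fact yield
\begin{equation}\label{crit}
\E\big[\|\bT\|^p\big]^{\frac1p}\lesssim\big\|\,\|\mathcal K(x,y)\|_{L^2(\Omega)}\big\|_{L^p_xL^{p'}_y}.
\end{equation}
We shall apply this with the bounds $\|\langle x\rangle^{-2\theta}\|_{L^p}<\infty$ and $\|g_\tau\|_{L^{p'}}\lesssim\tau^{-\theta/2}$.

\subsection{Gaussian averages}

As a function of $w$, a product $\prod_ig_{\tau_i}(w-x_i)$ is a multiple of a density $g_\tau(w-w_0)$, with $1/\tau=\sum_i1/\tau_i$. Moreover, for $0\leq\gamma<3$ and arbitrary centers $x_1,x_2$,
\begin{equation}\label{avg}
\iint\frac{g_{\tau_1}(w_1-x_1)\,g_{\tau_2}(w_2-x_2)}{|w_1-w_2|^{\gamma}}\,dw_1dw_2\lesssim(\tau_1+\tau_2)^{-\frac\gamma2}\leq(\tau_1\tau_2)^{-\frac\gamma4}.
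\end{equation}
From now on, $I=[s,t]$ is a dyadic interval, $h=t-s$, and $d(r)=\min(r-s,t-r)$.

\begin{lemma}\label{lem:avg}
Let $1\leq k\leq3$ and $D_k(r_1,r_2)=|r_1-r_2|^{-2k\theta}\big(d(r_1)d(r_2)\big)^{-\frac k4(1-2\theta)}$.

\smallskip\noindent
$(i)$ If $\tau_i\geq\frac12d(r_i)$ for $i=1,2$, then
$$\iint g_{\tau_1}(w_1-x_1)\,g_{\tau_2}(w_2-x_2)\,\rho(r_1,w_1;r_2,w_2)^{-4k\nu}\,dw_1dw_2\lesssim D_k(r_1,r_2).$$
$(ii)$ For $\gamma\in\{0,\theta\}$, one has $\iint_{I^2}\big(d(r_1)d(r_2)\big)^{-\gamma}D_k(r_1,r_2)\,dr_1dr_2\lesssim h^{2(1-\gamma-k\nu)}$.
\end{lemma}

\begin{proof}
For $(i)$, use $\rho^{-4\nu}\leq|r_1-r_2|^{-2\theta}|w_1-w_2|^{-(1-2\theta)}$, and then \eqref{avg}. For $(ii)$, the integral converges because $\theta+\frac k4(1-2\theta)+2k\theta<1$. The power of $h$ is given by scaling.
\end{proof}

\section{Convergence of the diagrams}\label{sec:diagrams}

We prove that each of the six diagrams satisfies
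\begin{equation}\label{goal}
\E\big[\|\bT^{(n+1)}_I-\bT^{(n)}_I\|^p\big]^{\frac1p}\lesssim\eps_n^{\theta/2}\,h^{\alpha-4\theta}.
\end{equation}
This implies Proposition \ref{prop:diag}. Indeed, $p(\ka-4\theta)=3$ and $\sum_I|I|^3<\infty$, so the $n$-th term of the series has norm $O(\eps_n^{\theta/2})$ in $L^p(\Omega)$.

Once expanded by \eqref{product}, a diagram is a finite sum of terms which are linear in each occurrence of $Z$, whether it lies in a Wick product or in a covariance. By telescoping, $\bT^{(n+1)}-\bT^{(n)}$ is $\eps_n^{\theta/2}$ times a finite sum of the same expressions, with each occurrence replaced by a member of $\mathcal Z_n$. We therefore let $Z$ stand for \emph{any member of $\mathcal Z_n$, possibly different at each occurrence}, and $\cac$ for the covariance of two members. It suffices to bound the resulting terms by $h^{\alpha-4\theta}$.

The kernel $K_{t-r}(x,\cdot)$ is always estimated by \eqref{root}, and every other kernel $K_\tau$ by $g_\tau$.

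\subsection{Diagrams with one vertex}

\emph{The diagram $Y$.} By \eqref{mu} and \eqref{mehler},
\begin{align*}
\E|Y_I(x)|^2&\leq\sum_k\la_k^{\theta-1}\min(h,\la_k^{-1})\,\vp_k(x)^2\leq h^{\frac12-3\theta}\sum_k\la_k^{-\frac32-2\theta}\vp_k(x)^2\\
&\lesssim h^{\frac12-3\theta}\int_0^\infty\tau^{\frac12+2\theta}K_\tau(x,x)\,d\tau\lesssim h^{\frac12-3\theta}\langle x\rangle^{-4\theta}.
\end{align*}
Then \eqref{crit} gives the bound $h^{\frac14-\frac32\theta}$.

\smallskip
\emph{The diagrams $A^0$ and $A^1$.} Up to constants, their kernels are
$$\int_I\!\int K_{t-r}(x,w)\,\wick{Z_r(w)^3}\,dw\,dr,\qquad\int_I\!\int K_{t-r}(x,w)K_{r-s}(w,y)\,\wick{Z_r(w)^2}\,dw\,dr .$$
The deterministic factor is $O\big(\langle x\rangle^{-2\theta}d(r)^{-\theta}\fm\,g_\tau(w-w_0)\big)$ with $\tau\geq\frac12d(r)$. Here $\fm=1$ for $A^0$, and $\fm=g_h(x-y)$ for $A^1$. By \eqref{var} and Lemma \ref{lem:avg}, the $L^2(\Omega)$ norm of the kernel is $O(\langle x\rangle^{-2\theta}\fm\,h^{1-\theta-k\nu})$, with $k=3$ and $k=2$ respectively. Then \eqref{crit} gives the bounds $h^{\frac14-\frac52\theta}$ and $h^{\frac12-\frac52\theta}$.

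\smallskip
\emph{The diagram $A^2$.} Here we can work at a fixed time $r$. By \eqref{var} and \eqref{avg},
\begin{equation}\label{first}
|\phi|\leq g_\tau(\cdot-w_0)\quad\Longrightarrow\quad\Big\|\int\phi(w)Z_r(w)\,dw\Big\|_{L^2(\Omega)}\lesssim\tau^{-\nu}.
\end{equation}
The kernel of $A^2_I$ is $-3\int_I\int K_{t-r}(x,w)K_{r-s}(w,y_1)K_{r-s}(w,y_2)Z_r(w)\,dw\,dr$. The product of the three Gaussian majorants is $\fm_r\,g_\tau(w-w_0)$, where $\tau\geq\frac13d(r)$ and
$$\fm_r=\int g_{t-r}(x-w)g_{r-s}(w-y_1)g_{r-s}(w-y_2)\,dw,\qquad\|\fm_r\|_{L^{p'}_y}\leq\|g_{r-s}\|^2_{L^{p'}}\lesssim(r-s)^{-\theta}.$$
Thus \eqref{first} and \eqref{crit} give the bound $\int_Id(r)^{-2\theta-\nu}dr\lesssim h^{\frac34-\frac52\theta}$.

\subsection{Diagrams with two vertices}

We expand $B^0$ and $B^1$ by \eqref{product}, and first consider the terms with at most one contraction. Up to constants, their kernels are
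$$\Xi=\iint_{s<r'<r<t}\iint K_{t-r}(x,z)K_{r-r'}(z,w)\,L\ \cac(r,z;r',w)^\ell\ \wick{Z_r(z)^jZ_{r'}(w)^k}\,dz\,dw\,dr'dr,$$
where the factor $L$ and the exponents are listed below. The last two columns are explained next.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}\hline
&L&(j,k,\ell)&\fm&\tau'\\\hline
B^0&1&(2,3,0),\ (1,2,1)&1&t-r'\\\hline
B^1&K_{r'-s}(w,y)&(2,2,0),\ (1,1,1)&g_h(x-y)&(t-r')(r'-s)/h\\\hline
B^1&K_{r-s}(z,y)&(1,3,0),\ (0,2,1)&g_h(x-y)&r-r'+(t-r)(r-s)/h\\\hline
\end{array}$$
The product of the Gaussian majorants of the heat kernels factorizes as
$$\fm\ g_{\tau'}(w-w_0)\ g_\tau(z-z_0),\qquad\tau\geq\tfrac13\min(t-r,r-r'),$$
where $z_0$ does not depend on $z$, and $w_0$ depends on neither $z$ nor $w$. The values of $\fm$ and $\tau'$ are found by integrating in $z$. In all three cases, $\tau'\geq\frac12d(r')$. Besides, $|\cac(r,z;r',w)|\lesssim(r-r')^{-2\nu}$ by Lemma \ref{lem:cov}.

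We apply \eqref{var}, which involves two copies of the variables. Integrate first in $z_1,z_2$, using $\rho\geq|z_1-z_2|$ and \eqref{avg} with $\gamma=4j\nu<3$. Then integrate in $w_1,w_2$, using Lemma \ref{lem:avg}\,$(i)$. This leaves
$$\E|\Xi|^2\lesssim\langle x\rangle^{-4\theta}\fm^2\iint_{I^2}\Lambda(r_1')\Lambda(r_2')D_k(r_1',r_2')\,dr_1'dr_2',$$
where
$$\Lambda(r')=\int_{r'}^t\min(t-r,r-r')^{-\theta-(j+2\ell)\nu}\,dr\lesssim h^{1-\theta-(j+2\ell)\nu}.$$
The last integral converges because $j+2\ell\leq3$. By Lemma \ref{lem:avg}\,$(ii)$,
$$\|\Xi\|_{L^2(\Omega)}\lesssim\langle x\rangle^{-2\theta}\,\fm\ h^{2-\theta-(j+k+2\ell)\nu}.$$
The number $j+k+2\ell$ equals $5$ for $B^0$ and $4$ for $B^1$. So \eqref{crit} gives the bounds $h^{\frac34-\frac72\theta}$ and $h^{1-\frac72\theta}$.

\subsection{The renormalized terms}

Only the terms with two contractions and the counterterms remain. Set
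$$M(r,z;r',w)=2K_{r-r'}(z,w)\,\cac(r,z;r',w)^2,\qquad\text{so that}\quad|M|\lesssim(r-r')^{-1-2\theta}g_{r-r'}(z-w).$$
By \eqref{product}, the counterterm is $\fb_r(z)=\int_0^r\int M\,dw\,dr'$. In \eqref{product}, the coefficient of the double contraction is $6$ for $(j,k)=(2,3)$, and $2$ for $(j,k)=(2,2)$. In both diagrams, the remaining terms therefore add up to
\begin{equation}\label{ren}
9\int_IP_{t-r}\big(\mathcal N_r\psi-\fb^-_r\psi_r\big)\,dr,
\end{equation}
with $\psi=Z$ for $B^0$ and $\psi_r=P_{r-s}f$ for $B^1$. Here
$$\mathcal N_r\psi(z)=\int_s^r\!\int M\,\big(\psi_{r'}(w)-\psi_r(z)\big)\,dw\,dr',\qquad\fb^-_r(z)=\int_0^s\!\int M\,dw\,dr'.$$
The expression \eqref{ren} is linear in $M$, so the telescoping preserves its form. We have $|\fb_r^-|\lesssim(r-s)^{-2\theta}$. By Minkowski's inequality, for $q\geq1$,
\begin{equation}\label{N}
\|\mathcal N_r\psi\|_{L^q}\lesssim\int_s^r\frac{dr'}{(r-r')^{1+2\theta}}\int g_{r-r'}(y)\,\|\psi_{r'}(\cdot+y)-\psi_r\|_{L^q}\,dy .
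\end{equation}

\emph{The case of $B^1$.} By \eqref{smooth},
$$\|\psi_{r'}(\cdot+y)-\psi_r\|\lesssim\big(|y|+(r-r')^{\frac12}\big)(r'-s)^{-\frac12}\|f\|.$$
So \eqref{N} gives $\|\mathcal N_r\psi\|\lesssim(r-s)^{-2\theta}\|f\|$. The deterministic operator \eqref{ren} thus has norm $O(h^{1-2\theta})$.

\smallskip
\emph{The case of $B^0$.} By \eqref{first}, the term containing $\fb^-$, evaluated at $x$, has $L^2(\Omega)$ norm
$$\lesssim\langle x\rangle^{-2\theta}\int_I(t-r)^{-\theta-\nu}(r-s)^{-2\theta}\,dr\lesssim\langle x\rangle^{-2\theta}h^{\frac34-\frac72\theta}.$$
The term $\int_I(P_{t-r}\mathcal N_rZ)(x)\,dr$ is a Wiener integral. By duality in $L^2(\R_+\times\R^3)$, its $L^2(\Omega)$ norm is the supremum of the same expression with $Z$ replaced by
$$\psi_r=\int_0^r\mu(H)P_{r-u}\zeta_u\,du,\qquad\|\zeta\|_{L^2(\R_+\times\R^3)}\leq1,$$
where $\mu$ is as in \eqref{mu}. Let $\psi^k$ and $\zeta^k$ be the coordinates in the basis $(\vp_k)$. The Cauchy--Schwarz inequality gives
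$$|\psi^k_r|\leq\la_k^{\theta-\frac12}\|\zeta^k\|_{L^2},\qquad|\psi_r^k-\psi^k_{r'}|\lesssim\la_k^\theta\min(\la_k^{-1},r-r')^{\frac12}\|\zeta^k\|_{L^2}.$$
Hence $\|H^{\frac12-\theta}\psi_r\|_{L^2}\leq1$ and $\|\psi_r-\psi_{r'}\|_{L^2}\lesssim(r-r')^{\frac12-\theta}$. Split the spectrum of $H$ at $|y|^{-2}$, and use $\|\nabla f\|_{L^2}\leq\|H^{1/2}f\|_{L^2}$ on the lower part. The first bound then gives $\|\psi_{r'}(\cdot+y)-\psi_{r'}\|_{L^2}\lesssim|y|^{1-2\theta}$. We deduce from \eqref{N} that $\|\mathcal N_r\psi\|_{L^2}\lesssim h^{\frac12-3\theta}$.

Finally, $\|K_{t-r}(x,\cdot)\|_{L^2}\lesssim\langle x\rangle^{-2\theta}(t-r)^{-\frac34-\theta}$ by \eqref{root}. Therefore
$$\Big|\int_I(P_{t-r}\mathcal N_r\psi)(x)\,dr\Big|\lesssim\langle x\rangle^{-2\theta}h^{\frac34-4\theta}.$$
Together with \eqref{crit}, this completes the proof of \eqref{goal}, and hence of Proposition \ref{prop:diag}. \qed

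\section{Asymptotics of the counterterms}\label{sec:renorm}

By \eqref{cov} and \eqref{mehler},
$$\fa^{(n)}_t(x)=\frac12\int_{2\eps_n}^{2t+2\eps_n}(2\pi\sinh2\tau)^{-\frac32}e^{-|x|^2\tanh\tau}\,d\tau .$$
For $t>0$, the substitution $\tau=\eps_nu$ and dominated convergence give
$$\eps_n^{1/2}\,\fa^{(n)}_t(x)\longrightarrow\frac12\int_2^\infty(4\pi u)^{-\frac32}\,du=2^{-\frac12}(4\pi)^{-\frac32}.$$
The convergence is locally uniform, since $\fa^{(n)}_t(x)$ is monotone in $t$ and in $|x|$.

By \eqref{cov} again, the covariance of $Z^{(n)}$ is $O((|t-t'|+\eps_n)^{-1/2})$. As $\int K_\tau(x,w)\,dw\leq1$, we obtain
$$0\leq\fb^{(n)}_t(x)\lesssim\int_0^t\frac{d\tau}{\tau+\eps_n}=\log(1+2^nt).$$
This proves item $(i)$ of Theorem \ref{main}, and item $(ii)$ follows at once. \qed

\end{document}
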